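# Limiting distributions of edge-count test statistics on the $K$-MST in fixed and high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge-count two-sample tests are usually run on the $K$-MST, the union of $K$ successive minimum spanning trees. Existing limit theorems impose conditions on the graph, and little is known about the $K$-MST when $K$ or the dimension grows. We remove the conditions on the graph. The generalized edge-count statistic has its $\chi^2_2$ limit for every $K=o(N)$, both for every density on $\mathbb R^d$, $d\ge2$, and for Gaussian data whose effective dimension grows faster than $\log N$. In fixed dimension this range is sharp. We also identify the graph: for growing $K$, the $K$-MST is asymptotically the $2K$-nearest neighbor graph in fixed dimension and the $K$-nearest neighbor graph in the high-dimensional Gaussian model. The fixed-dimensional description gives the exact local power of the weighted edge-count test as a function of $K$.

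## 1. Introduction

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent samples from $F_X$ and $F_Y$, and consider testing $H_0:F_X=F_Y$. When the observations have many coordinates, a common approach is to join similar observations by edges and count the edges within each sample. Friedman and Rafsky (1979) proposed this with the minimum spanning tree (MST), and found that adding further spanning trees improves power. The resulting $K$-MST has become a default graph, and recent work uses $K$ as large as $(m+n)^{0.55}$ (Liu and Chen, 2026). We study for which $K$ the analytic $p$-values are valid, and what is gained by increasing $K$.

### 1.1. A review of edge-count tests

Write $W_1,\dots,W_N$, $N=m+n$, for the pooled observations, whose pairwise distances we assume distinct. Let $T_1$ be their MST, and let $T_k$ be the minimum spanning forest of the edges not used by $T_1,\dots,T_{k-1}$. The $K$-MST is $G=G(K)=T_1\cup\dots\cup T_K$.

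Let $R_1$ and $R_2$ be the numbers of edges within the first and the second sample. The permutation null distribution keeps $G$ fixed and takes a uniformly random set of $m$ nodes as the first sample. Let $Z_o$, $Z_w$ and $Z_{\rm diff}$ be the standardized versions, under this distribution, of
$$R_1+R_2,\qquad \frac{(n-1)R_1+(m-1)R_2}{N-2},\qquad R_1-R_2,$$
with a statistic of zero variance set to zero. Four tests are in use:

1. the original test, based on $Z_o$ (Friedman and Rafsky, 1979);
2. the generalized test (GET), based on $S=Z_w^2+Z_{\rm diff}^2$ (Chen and Friedman, 2017);
3. the weighted test (WET), based on $Z_w$ (Chen, Chen and Su, 2018);
4. the max-type test, based on $\max\{Z_w,|Z_{\rm diff}|\}$ (Chu and Chen, 2019).

### 1.2. Limitations of existing theorems on the $K$-MST

Let $\mathcal N_i$ be the set of neighbors of node $i$ in $G$, let $|G_i|$ be its degree, and put
$$\Delta=\max_i|G_i|,\qquad \tilde d_i=|G_i|-2|G|/N,\qquad V_G=\sum_i\tilde d_i^{\,2}.$$
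Let $\mathrm{NN}_i(k)$ be the set of the $k$ nearest neighbors of $i$. The $k$-NNG joins each $i$ to the members of $\mathrm{NN}_i(k)$. We write "whp" for "with probability tending to one", and $\|\cdot\|$ for the operator norm of a matrix. Table 1 lists the closest results.

**Table 1.** Existing results for specific graphs, all in fixed dimension.

| Work | Graph | Subject |
|---|---|---|
| Henze and Penrose (1999) | MST | null limit, consistency |
| Chen and Friedman (2017) | $K$-MST, $K$ bounded | null limit of $S$ |
| Zhu and Chen (2024) | $K$-MST and $K$-NNG, $K\asymp N^\beta$, $\beta<1/2$ | null limit of $S$ |
| Zhu and Chen (2024) | $K$-MST and $K$-NNG, $K=o(N)$ | null limit of $Z_w$ |
| Bhattacharya (2020) | $K$-NNG, $K$ bounded | detection thresholds |
| Kanekar (2025) | $K$-NNG, $K=o(N^{1/4})$ | detection thresholds |
| Athreya et al. (2026) | $K$-NNG and $K$-matchings, all $K=o(N)$ | null limit of $R_1+R_2$, independent labels |

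Zhu and Chen (2024) gave sufficient conditions on a general graph for the $\chi^2_2$ limit. They noted that relaxing $K$ or the dimension requires the degree distribution of the $K$-MST, and left that problem open. Their result for $\beta<1/2$ also rests on a corollary that assumes a lower bound on $V_G$, which an upper bound on the degrees does not supply.

The difficulty is that $T_K$ depends on all the earlier trees, and each tree depends on the whole sample. Janson and Sorkin (2022) analyzed successive spanning trees for independent edge lengths, but distances between random points are far from independent.

### 1.3. Our contribution

We prove the $\chi^2_2$ limit for all $K=o(N)$ from assumptions on the data alone. In fixed dimension the density is arbitrary, and the range cannot be extended to $K$ proportional to $N$. In high dimension we cover Gaussian data, including choices such as $K=5$ and $K=\sqrt N$, for which we show that the conditions of Zhu and Chen (2024) fail. We also determine the $K$-MST up to a vanishing fraction of its edges and derive a power formula.

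Section 2 states the results, Section 3 discusses them, and Section 4 contains the proofs.

## 2. Asymptotic distribution on the $K$-MST

Throughout, $N\to\infty$, $m/N\to p\in(0,1)$, $q=1-p$ and $K=K_N\ge1$. Distances are Euclidean unless stated otherwise. We consider two models for the pooled data.

- **D.1** The $W_i$ are i.i.d. from a fixed law $\mu$ with a Lebesgue density $f$ on $\mathbb R^d$, $d\ge2$.
- **D.2** The $W_i$ are i.i.d. Gaussian with covariance $\Sigma=\Sigma_N$, and $\operatorname{tr}(\Sigma^2)/(\|\Sigma\|^2\log N)\to\infty$.

If the eigenvalues of $\Sigma$ are bounded above and away from zero, D.2 says that $d/\log N\to\infty$. The permutation distribution depends on the data, and its convergence is meant as weak convergence in probability.

### 2.1. Generalized edge-count test

**Theorem 1.**

(a) *Under D.1 or D.2, if $K=o(N)$, then under the permutation null distribution*
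$$(Z_w,Z_{\rm diff})\xrightarrow{\mathcal D}N(0,I_2),\qquad S\xrightarrow{\mathcal D}\chi^2_2 .$$

(b) *Under D.1, if $K\le N/3$ and $K/N$ does not tend to zero, then $S$ does not converge to $\chi^2_2$.*

### 2.2. Weighted, max-type and original edge-count tests

The statistics $Z_w$ and $Z_{\rm diff}$ are uncorrelated, and $Z_o$ is a linear combination of them with a unit coefficient vector. This gives the following.

**Corollary 2.** *In the setting of Theorem 1(a), $Z_w$ and $Z_o$ are asymptotically standard normal. The max-type statistic converges to $\max\{\xi_1,|\xi_2|\}$, where $\xi_1,\xi_2$ are independent standard normal variables.*

### 2.3. Structure and degrees of the $K$-MST

Write $\|e\|$ for the length of an edge. Let $r_i(k)$ be the length of the shortest edge of $T_k$ at node $i$, or $\infty$ if there is none.

**Theorem 3.**

(a) *For arbitrary distinct dissimilarities, $G$ contains every edge $e=\{i,j\}$ with $\|e\|\le\max\{r_i(K),r_j(K)\}$, and at most $N\log(K+1)$ other edges.*

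(b) *Under D.1, if $K\to\infty$ and $K=o(N)$, then*
$$\sum_{i=1}^N\big|\mathcal N_i\,\triangle\,\mathrm{NN}_i(2K)\big|=o_P(NK).$$

(c) *Under D.2, if $K=o(N)$, then $G$ consists of the $K$-NNG and $o_P(NK)$ other edges. A set of $o_P(N)$ nodes meets all but $o_P(NK)$ edges.*

Thus a typical degree is about $2K$ in fixed dimension. In high dimension it is about $K$, and half of the total degree sits on a vanishing fraction of the nodes. Theorem 1 needs the following finer information.

**Theorem 4.** *Let $K=o(N)$.*

(a) *Under D.1, $\Delta=O(K)$ and $NK/V_G=O_P(1)$.*

(b) *Under D.2, $V_G=o_P(KN^2)$ and $\Delta^2=o_P(V_G)$.*

### 2.4. Power under local alternatives

Here the labels are drawn independently, so $m$ is random, as in Bhattacharya (2020) and Kanekar (2025). Let $z_i$ indicate the first sample. Suppose that the pairs $(W_i,z_i)$ are i.i.d., that $W_i$ follows D.1, and that
$$\mathsf P(z_i=1\mid W_i)=p+\varepsilon_Nu_N(W_i),\qquad |u_N|\le1,\qquad\int u_N\,d\mu=0 .$$
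The two densities are then $f(1+\varepsilon_Nu_N/p)$ and $f(1-\varepsilon_Nu_N/q)$. Let $B_a(x)$ be the smallest closed ball centered at $x$ with $\mu$-mass $a/N$, and let $\bar u_N(x)$ be the $\mu$-average of $u_N$ over $B_{2K}(x)$.

**Theorem 5.** *Suppose that $K\to\infty$, $K=o(N)$ and $\varepsilon_N^2\sqrt{NK}=O(1)$. Then $Z_w-\lambda_N\xrightarrow{\mathcal D}N(0,1)$, where*
$$\lambda_N=\frac{\varepsilon_N^2\sqrt{NK}}{pq}\int u_N\bar u_N\,d\mu .$$
*At level $\alpha$, WET has power $\Phi(\lambda_N-\Phi^{-1}(1-\alpha))+o(1)$. Up to $o(1)$, the power of GET is at least that of the level $\alpha$ $\chi^2_2$ test at noncentrality $\lambda_N^2$.*

### 2.5. Some brief comments on the proofs

The hardest step is Theorem 4(a). The graph is regular to first order, so we must rule out that the later trees cancel the degree fluctuations of the earlier ones.

We add about $\sqrt K$ points near a random location, which keeps the law of the sample contiguous to the original. If the graph stayed regular, almost all displaced edges would lie in one ball. A deterministic inequality shows that many displaced edges belong to the last few trees. Those edges are too long for enough of them to fit in the ball. This last step uses $d\ge2$.

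## 3. Discussions on the new results

### 3.1. A comparison to the existing conditions

Under D.1, Theorem 1 extends the range $K\asymp N^\beta$, $\beta<1/2$, to $K=o(N)$, and Theorem 4 proves the lower bound on $V_G$ that is needed.

Under D.2, the theorem of Zhu and Chen (2024) for $S$ does not apply when $K\le\sqrt N$. It requires $\sum_i\tilde d_i^{\,3}=o(V_G\sqrt{|G|})$, and Remark 12 shows that the ratio of the two sides grows like a power of $N$. The cause is the presence of hubs, a known feature of high-dimensional neighbor graphs (Radovanović, Nanopoulos and Ivanović, 2010). Theorem 1 shows that these hubs leave the null limit intact.

### 3.2. Which cases remain open?

Some assumption on the data is necessary. If the dissimilarities have the form $c_i+c_j$, the MST is a star and $Z_{\rm diff}$ takes only two values. Our results do not cover non-Gaussian data in growing dimension, dimensions that diverge but are $O(\log N)$, or the limit of $S$ for $d=1$.

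### 3.3. How large should $K$ be?

If $u_N=u$ is fixed, then $\bar u_N\to u$ $\mu$-almost everywhere, so
$$\lambda_N=\varepsilon_N^2\sqrt{NK}\int u^2d\mu\,/(pq)+o(1).$$
WET therefore has nontrivial power at the scale $\varepsilon_N\asymp(NK)^{-1/4}$ in every fixed dimension. Each doubling of $K$ multiplies $\lambda_N$ by $\sqrt2$, throughout the range in which the test is valid.

For an alternative with a length scale, there is a best $K$. Let $f$ be uniform on $[0,1]^d$ and $u_N(x)=\cos(2\pi wx_1)$, with an integer $w\to\infty$ and $w^d=o(N)$. Let $\rho$ be the radius of a ball of volume $2K/N$, and suppose that $2\pi w\rho\to s\in(0,\infty)$.

Averaging over this ball multiplies $u_N$ asymptotically by $\Gamma(1+d/2)(2/s)^{d/2}\mathsf J_{d/2}(s)$, where $\mathsf J$ is the Bessel function. Since $\sqrt K$ is asymptotically proportional to $\sqrt N(s/w)^{d/2}$, Theorem 5 gives
$$\lambda_N=c_d\,\frac{\varepsilon_N^2N}{pq\,w^{d/2}}\,\mathsf J_{d/2}(s)+o(1),\qquad c_d>0.$$
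For $d=2$ the best choice is $s\approx1.84$. The power returns to $\alpha$ at $s\approx3.83$, that is, when $K$ is about $4.3$ times its best value. A rise and fall of power in $K$ was also seen in the simulations of Zhu and Chen (2024).

## 4. Proofs

### 4.1. Deterministic properties and proof of Theorem 3(a)

We use the simultaneous form of Kruskal's algorithm, as in Janson and Sorkin (2022). In a simple graph with distinct edge lengths, process the edges in increasing order. Put each edge $e$ in the first forest in which its endpoints are not yet connected, and call the index of this forest $\kappa(e)$. Let $F_k(t)$ be the $k$th forest after all edges of length at most $t$ have arrived. Then $F_k(\infty)=T_k$.

**Lemma 6.**

(a) *Each component of $F_{k+1}(t)$ lies in a component of $F_k(t)$. Hence $r_i(k)$ is nondecreasing and $|T_k|$ is nonincreasing in $k$. Also $\mathrm{NN}_i(K)\subset\mathcal N_i$.*

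(b) *If $k\le K$ and $i$ is not isolated in $F_K(t)$, its component in $F_k(t)$ has at least $K-k+2$ nodes.*

(c) *Fix a node set $C$ and an integer $s\ge1$. Call a component rich if it has at least $s$ nodes of $C$. At most $|C|/s$ edges of $T_k$ join two rich components on arrival.*

(d) *If nodes and edges are added, any two nodes connected in $F_k(t)$ remain so. Hence $\kappa(e)$ can only increase and $r_i(k)$ can only decrease.*

*Proof.* (a) An edge enters forest $k+1$ only if its endpoints are connected in forest $k$. If $\kappa(e)>K$, each endpoint already has $K$ shorter edges.

(b) Node $i$ has a neighbor in each of $F_k(t),\dots,F_K(t)$. These neighbors are distinct, and by (a) they lie in its component in $F_k(t)$.

(c) Say that a rich component is born if it is a single node or is formed from two components that are not rich. Components at birth are disjoint, so there are at most $|C|/s$ births. Each edge in question reduces the number of rich components by one.

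(d) Use induction over the edges. A new edge only enlarges components. If an old edge had index $k$, its endpoints are connected in the first $k-1$ forests of the larger process. After it arrives, they are also connected in the $k$th. ∎

*Proof of Theorem 3(a).* If $e\notin G$, both endpoints are non-isolated in $F_K$ before $e$ arrives. This proves the first claim. Call the other edges of $G$ *$K$-exceptional*. By Lemma 6(b), such an edge in $T_k$ joins two components with at least $K-k+2$ nodes each. By Lemma 6(c), their number is at most $\sum_{k\le K}N/(K-k+2)\le N\log(K+1)$. ∎

We often use that a node set $U$ spans at most $|U|-1$ edges of each $T_k$. Let $\gamma=\gamma_d$ be a number of cones of angular diameter less than $\pi/3$ that cover $\mathbb R^d$. Part (c) below is the cone lemma of Stone (1977).

**Lemma 7.** *For points in $\mathbb R^d$:*

(a) *$\Delta\le7\gamma K$. If $N>14\gamma K$, then $T_1,\dots,T_K$ are spanning trees.*

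(b) *If $N>14\gamma K$, inserting a point changes at most $14\gamma K$ edges of $G$.*

(c) *A node belongs to at most $\gamma k$ of the sets $\mathrm{NN}_i(k)$. For each $x$, $\mu\{y:x\in B_a(y)\}\le\gamma a/N$.*

*Proof.* If $u,u'\neq v$ lie in one cone with apex $v$ and $|u-v|\le|u'-v|$, then $|u-u'|<|u'-v|$. Applying this to the farthest points of each cone gives (c).

For (a), list the neighbors of $v$ in one cone by increasing distance, and suppose there are at least $4K$. Let $U$ consist of the first $4K$, and let $t$ be the distance to the last of them. All pairs in $U$ have length less than $t$, and at most half of them are in $G$. The other pairs are connected in $F_K(t)$. Hence some $U_0\subset U$ of size $2K$ lies in one component of $F_K(t)$.

If $x$ later neighbors are adjacent in $G$ to all of $U_0$, then $2Kx\le K(x+2K)$, so $x\le2K$. Any other later neighbor $u$ is connected to $U_0$ in $F_K$ before $\{v,u\}$ arrives. That edge then connects $v$ to $U_0$ for the first time in its own forest, which can happen at most $K$ times. The cone thus contains at most $7K$ neighbors.

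If $N>14\gamma K$, the complement of $G$ has minimum degree at least $(N-1)/2$, so it is connected. This proves (a). By Lemma 6(d), the only edges gained by an insertion are those at the new point. Fewer edges are lost than gained, which proves (b). ∎

### 4.2. Proof of Theorem 1

Theorem 1(a) follows from Theorem 4 and the next proposition, applied along almost surely convergent subsequences. Under D.1, note that $V_G\le N\Delta^2=o(KN^2)$ and $\Delta^2=o(NK)$.

**Proposition 8.** *For a deterministic sequence of $K$-MSTs with $K=o(N)$, $V_G=o(KN^2)$ and $\Delta^2=o(V_G)$, we have $(Z_w,Z_{\rm diff})\xrightarrow{\mathcal D}N(0,I_2)$.*

*Proof.* Let $A$ be the adjacency matrix. Define $\tilde A=(a_{ij})$ by $a_{ii}=0$ and
$$a_{ij}=A_{ij}-\frac{\tilde d_i+\tilde d_j}{N-2}-\frac{2|G|}{N(N-1)}\qquad(i\ne j).$$
Its rows sum to zero, it is orthogonal to $A-\tilde A$, and
$$\sigma^2:=\sum_{i<j}a_{ij}^2=|G|-\frac{V_G}{N-2}-\frac{2|G|^2}{N(N-1)}.\tag{1}$$
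For a symmetric exchangeable array $(\zeta_{ij})$, the zero row sums give
$$\mathsf E\Big(\sum_{i<j}a_{ij}\zeta_{ij}\Big)^2=\sigma^2\,\mathsf E(\zeta_{12}^2-2\zeta_{12}\zeta_{13}+\zeta_{12}\zeta_{34}).\tag{2}$$
Similarly, $\mathsf E(\sum_i\tilde d_i\zeta_i)^2=V_G\,\mathsf E(\zeta_1^2-\zeta_1\zeta_2)$ for exchangeable $(\zeta_i)$.

Put $Q(z)=\sum_{i<j}a_{ij}z_iz_j$, which is unchanged when a constant is added to all $z_i$. Since $R_2=R_1+|G|-\sum_i|G_i|z_i$,
$$Z_w=(1+o(1))\frac{Q(z)}{pq\,\sigma},\qquad Z_{\rm diff}=(1+o(1))\frac{\sum_i\tilde d_iz_i}{\sqrt{pqV_G}},\tag{3}$$
where the factors $1+o(1)$ depend only on $m$ and $n$.

*Independent labels.* Draw i.i.d. Bernoulli$(m/N)$ labels $z_i^*$. Obtain permutation labels $z$ by flipping $|\sum z_i^*-m|$ uniformly chosen labels of the kind in excess. The pairs $(z_i,z_i^*)$ are exchangeable, and $\mathsf P(z_1\ne z_1^*)\le N^{-1/2}$. By (2) and its linear version, replacing $z$ by $z^*$ changes both expressions in (3) by $o(1)$ in $L^2$.

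*Operator norm.* All degrees are at least $K$, so (1) gives $\sigma^2\sim|G|\asymp NK$ and $\|A-\tilde A\|=o(\sigma)$. Fix $\epsilon>0$. The nodes of degree above $\epsilon N$ meet at most $\sum_i|G_i|^2/(\epsilon N)=o(NK)$ edges, and these edges contribute $o(\sigma)$ to $\|A\|$.

For the other edges we use the orientation bound of Hayes (2006). They form $K$ forests, so their adjacency matrix is $M+M^T$, where $M\geq0$ has row sums at most $K$ and column sums at most $\epsilon N$. Hence $\|M\|\le\sqrt{\epsilon NK}$. Since $\epsilon$ is arbitrary, $\|\tilde A\|=o(\sigma)$.

*Gaussian labels.* We use the invariance principle (Mossel, O'Donnell and Oleszkiewicz, 2010, Theorem 2.1). Take a multilinear polynomial of bounded degree and unit variance in independent standardized variables with bounded third absolute moments. Suppose that the sum of the squared coefficients involving any one variable tends to zero uniformly. Then replacing the variables by standard normal ones changes the distribution function by $o(1)$ uniformly.

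This applies to linear combinations of our two statistics, because $\sum_ja_{ij}^2\le\|\tilde A\|^2$ and $|\tilde d_i|\le\Delta$. After diagonalization, the Gaussian pair is
$$\Big(\sum_k\lambda_k(\xi_k^2-1),\ \sum_kb_k\xi_k\Big),\qquad2\sum\lambda_k^2=\sum b_k^2=1,\qquad\max|\lambda_k|=\frac{\|\tilde A\|}{2\sigma}.\tag{4}$$
Its characteristic function at $(s,t)$ is
$$\prod_ke^{-\mathrm is\lambda_k}(1-2\mathrm is\lambda_k)^{-1/2}\exp\Big\{-\frac{t^2b_k^2}{2(1-2\mathrm is\lambda_k)}\Big\}\to e^{-(s^2+t^2)/2}.\qquad∎$$

*Proof of Theorem 1(b).* Pass to a subsequence with $K/N\to c\in(0,1/3]$. Choose $t>0$ such that every ball of radius $2t$ has mass less than $c/2$. Choose finitely many disjoint cubes of positive mass and diameter less than $t$, with total mass above $0.95$. Whp the nodes in each cube are among one another's $K$ nearest neighbors, so they form a clique in $G$.

Whp more than $0.367N^2$ pairs of nodes lie in two different cubes, whereas $|G|\le N^2/3$. So two of the cliques, $U$ and $U'$, have edge density at most $0.91$ between them. The vector $x=1_U/|U|-1_{U'}/|U'|$ sums to zero and has $|x|^2=O(1/N)$. Therefore
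$$x^T\tilde Ax=x^TAx+O(1/N)\ge0.18-o(1).$$
It follows that $\|\tilde A\|\asymp\sigma\asymp N$.

The coupling and the invariance principle still apply to $Z_w$, since $\sum_ja_{ij}^2=O(N)$. In (4), however, some $|\lambda_k|$ now exceeds a constant $c'>0$. By Chebyshev's inequality for the other terms, the quadratic form exceeds $y$ in absolute value with probability at least $\frac34\mathsf P(c'|\xi_1^2-1|>y+2)$. For large fixed $y$ this exceeds $\mathsf P(\chi_2^2>(y-1)^2)=e^{-(y-1)^2/2}$. As $S\ge Z_w^2$, the limit cannot be $\chi^2_2$. ∎

### 4.3. Proof of Theorem 3(b)

**Lemma 9.** *Let $\Gamma$ have $\nu$ nodes, and split its edges by length into $H$ consecutive blocks. If each node meets at most $2b$ edges of each block, then*
$$\sum_{e\in\Gamma}\kappa(e)\le\tfrac12\nu b^2H(H+1)+\nu bH\log(2bH+1).$$

*Proof.* Let $\ell_a(i)\le2bH$ be the number of forests in which $i$ is not isolated after block $a$. An edge $\{i,j\}$ of block $a$ has index at most $(\ell_a(i)+\ell_a(j))/2$. So block $a$ contributes at most $b\sum_i\ell_a(i)$.

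The sum $\sum_i\ell_a(i)$ equals the number of edges so far plus the number of components with at least two nodes in all the forests. The first number is at most $\nu ab$. By Lemma 6(b), the second is at most
$$\sum_i\sum_{k\le\ell_a(i)}\frac1{\ell_a(i)-k+2}\le\nu\log(2bH+1).$$
Summing over $a$ proves the lemma. ∎

For $f(x)>0$, let $\rho(x)$ be the radius of a ball of volume $2K/(Nf(x))$.

*Step 1: reduction to step densities.* Let $\Psi\le4NK$ be the sum in Theorem 3(b). By Lemma 7, moving one point changes $\Psi$ by $O(K)$. By coupling, $\mathsf E\Psi/(NK)$ is Lipschitz in $f$ for the $L^1$ norm, with a constant depending only on $d$. We may therefore assume that $f$ is a positive constant on each of finitely many disjoint cubes, and zero elsewhere.

*Step 2: an upper bound on the radii.* Fix one cube. Let $\nu$ be its number of nodes and $\rho$ the value of $\rho(x)$ on it. Fix $\delta\in(0,1)$, $\eta>0$ and an integer $H$, and put
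$$M=\frac K{1-\delta},\qquad b=\frac{(1+\eta)M}H,\qquad t_a=\rho\Big(\frac{a}{H(1-\delta)}\Big)^{1/d}\quad(0\le a\le H).$$
For a node in the cube, count the other nodes of the cube at distance in $(t_{a-1},t_a]$. This count divided by $2M/H$ tends to one in $L^2$, because $M\to\infty$ and $t_H\to0$.

Let $\Gamma$ join the nodes of the cube at distance at most $t_H$, omitting all edges at nodes for which one of these counts exceeds $2b$. Then $|\Gamma|=(1+o_P(1))\nu M$. Run the forest process on $\Gamma$ alone. Lemma 9 gives
$$\sum_{e\in\Gamma}\kappa(e)\le\tfrac12\nu M^2\{(1+\eta)^2(1+1/H)+o(1)\}.$$

Let $\nu_k\le\nu$ be the size of its $k$th forest. If $\nu_K\le(1-\delta)\nu$, the same holds for all later forests, and
$$\sum_{e\in\Gamma}\kappa(e)=\sum_{l\ge0}\sum_{k>l}\nu_k\ge\sum_{0\le l\le M}\{|\Gamma|-\nu l+\delta\nu(l-K)_+\}=\tfrac12\nu M^2\{1+\delta^3+o_P(1)\}.$$
The two bounds conflict when $\eta$ and $1/H$ are small. Hence whp more than $(1-\delta)\nu$ nodes are non-isolated in the $K$th forest of $\Gamma$. By Lemma 6(d), they have $r_i(K)\le t_H$ in the full process. Since $\delta$ is arbitrary, for each $\epsilon>0$ all but $o_P(N)$ nodes satisfy
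$$r_i(K)\le(1+\epsilon)\rho(W_i).\tag{5}$$

*Step 3: counting edges.* Discard the $K$-exceptional edges, the edges at nodes violating (5), and the edges at nodes within $(1+\epsilon)\max_x\rho(x)$ of the boundary of a cube. By Theorem 3(a) and Lemma 7(a), these number $o_P(NK)$.

Each remaining edge $\{i,j\}$ lies in one cube and has length at most $(1+\epsilon)\rho(W_i)$. The number of nodes within this distance of $W_i$, divided by $2K$, tends to $(1+\epsilon)^d$ in $L^1$. Thus
$$\sum_i|\mathcal N_i\setminus\mathrm{NN}_i(2K)|\le2NK\{(1+\epsilon)^d-1+o_P(1)\}.$$
Since $\sum_i|\mathcal N_i|=2K(N-1)$, the sum $\Psi$ equals twice the left side plus $2K$. Letting $\epsilon\to0$ completes the proof. ∎

### 4.4. Proof of Theorem 4(a)

The bound on $\Delta$ is Lemma 7(a). For $V_G$ we need to know how added points displace the last trees.

**Lemma 10.** *Add $h$ nodes to a configuration, and mark the new objects by primes. Suppose that $T_k$ and $T_k'$ are spanning trees for $k\le K$. For $1\le J<K$, let*
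$$\mathcal E=G(K)\setminus G(K-J),\qquad\Lambda=\{\text{old nodes }i:\ r_i'(K)<r_i(K-J+1)\}.$$
*Then $|\mathcal E\setminus G'(K)|\ge|\Lambda|\{J-\log(J+1)\}-Jh$.*

*Proof.* Every edge of $\mathcal E$ at a node $i\in\Lambda$ is longer than $r_i'(K)$. Fix $K-J<k\le K$, and let $U\subset\Lambda$ be a component of the forest $T_k'\setminus\mathcal E$. Choose $i\in U$ minimizing $r_i'(K)$.

All edges of $T_k'$ leaving $U$ belong to $\mathcal E$, so they are longer than $r_i'(K)$. Hence $U$ contains the component of $i$ in $F_k'(r_i'(K))$, and $|U|\ge K-k+2$ by Lemma 6(b). A component not contained in $\Lambda$ has at least as many edges as nodes of $\Lambda$. Therefore
$$|T_k'\setminus\mathcal E|\ge|\Lambda|\Big(1-\frac1{K-k+2}\Big).$$

By Lemma 6(d), the edges of $\mathcal E\cap G'(K)$ lie in these $J$ trees, which have $|\mathcal E|+Jh$ edges in total. Summing over $k$ gives the result. ∎

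Suppose that $NK/V_G$ is not tight. Along a subsequence there are $\epsilon_N\to0$ and $c_0>0$ such that the event $\mathcal A=\{V_G\le\epsilon_NNK\}$ has probability at least $c_0$. We may assume that $K$ is constant or that $K\to\infty$.

**Constant $K$.** Let $U$ count the nodes that belong to at least $3K$ of the sets $\mathrm{NN}_j(K)$. Each has $\tilde d_i\ge K$, so $V_G\ge U$.

Put $t=N^{-1/d}$. Take three balls of radius $t/10$ whose centers are at distance $t$ from $W_1$, at mutual angles $2\pi/3$. Node $1$ is counted by $U$ if each ball contains exactly $K$ observations and no further observation lies within $3t$ of $W_1$. If $W_1$ is a Lebesgue point with $f(W_1)>0$, this event has a positive limiting conditional probability. By Fatou's lemma, $\mathsf EU\ge cN$ for some $c>0$.

Moving one point changes $U$ by $O(1)$, so $\operatorname{Var}U=O(N)$ by the Efron–Stein inequality. Hence $V_G\ge cN/2$ whp, a contradiction.

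**Growing $K$.** Put $h=\lfloor\sqrt K\rfloor$ and $J=\lfloor\theta h\rfloor$. The small constants $\theta,\delta>0$ will be chosen in Step 1. Draw $y\sim\mu$ independently of the data, and let $B=B_{2K}(y)$ and $B^*=B_{2\delta^dK}(y)$. We compare three configurations:

- $\mathcal W$, the sample;
- $\mathcal W^\circ$, its first $N-h$ points, which we call old;
- $\mathcal W'$, the old points together with $h$ new points drawn independently from $\mu(\cdot\mid B^*)$.

Let $G^\circ$ and $G'$ be the $K$-MSTs of the last two. Let $\mathcal E$ and $\Lambda$ be as in Lemma 10 for this pair, and let $\mathcal L=G^\circ\setminus G'$ be the set of lost edges. Let $I$ be the set of old nodes in $B$. A subscript $I$ restricts an edge set to the edges with both endpoints in $I$.

We use two facts. By Lemma 7(c), for weights $w_i\ge0$ that do not depend on $y$,
$$\mathsf E_y\sum_{i:W_i\in B}w_i\le\frac{2\gamma K}N\sum_iw_i .\tag{6}$$
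By Lebesgue differentiation, for $\mu$-almost every $x$,
$$\mu(U)=f(x)\operatorname{vol}(U)+o(K/N)\tag{7}$$
uniformly over Borel sets $U$ within distance $4\rho(x)$ of $x$.

*Step 1: few edges of the last trees fit in $B$.* Fix a small $\zeta>0$. We claim that all but $o_P(N)$ old nodes satisfy, in $\mathcal W^\circ$,
$$r_i(K-J+1)\ge(1-\zeta)\rho(W_i).\tag{8}$$
Put $k=\lfloor(1-\zeta/2)K\rfloor$. By (7), all but $o_P(N)$ nodes have fewer than $2k$ points within distance $(1-\zeta)\rho(W_i)$. If such a node violates (8), each of $T_{k+1},\dots,T_{K-J+1}$ joins it to a member of $\mathrm{NN}_i(2k)$. At least $\zeta K/3$ members of that set are then not its neighbors in $G^\circ(k)$. Theorem 3(b), applied with $k$, proves the claim.

Call a node good if it satisfies (8) and the error in (7) at $x=W_i$ is less than $\zeta K/N$. All but $o_P(N)$ nodes are good.

Suppose that $i$ is good and $W_i\in B$. Then the radius of $B$ is less than $(1+\zeta)\rho(W_i)$. Otherwise $B$ would contain a ball of that radius containing $W_i$, and such a ball has mass above $2K/N$. So an edge of $\mathcal E$ at $i$ belongs to $\mathcal E_I$ only if $y$ lies in two balls of radius $(1+\zeta)\rho(W_i)$ whose centers are at least $(1-\zeta)\rho(W_i)$ apart.

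This has probability at most $(v_d+O(\zeta))2K/N$, where $v_d$ is the fraction of a unit ball covered by a second unit ball centered at distance one. If $\xi$ is uniform in the unit ball, then $v_d=\mathsf P(|\xi_1|>1/2)$. For $d\ge2$ the density of $|\xi_1|$ is strictly decreasing on $[0,1]$, so $v_d<1/2$.

Only $o_P(JN)$ edges of $\mathcal E$ have no good endpoint, and each belongs to $\mathcal E_I$ with probability at most $2\gamma K/N$. Taking $\zeta$ small, we obtain $\lambda<1$, depending only on $d$, such that $\mathsf E_y|\mathcal E_I|\le\lambda JK$ whp. Put $\lambda'=(1+\lambda)/2$. By Markov's inequality conditional on $\mathcal W$, the event
$$\mathcal A'=\mathcal A\cap\{|\mathcal E_I|\le\lambda'JK\}$$
has probability at least $c_0(1-\lambda/\lambda')-o(1)$.

Set $\theta=(1-\lambda')/4$, and choose $\delta$ so that $\eta:=7d\delta\le\theta^2$. We will show that $\mathsf P(\mathcal A')\to0$.

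*Step 2: contiguity.* List $\mathcal W'$ in random order. Given $y$, its likelihood ratio with respect to $\mathcal W$ is the average of $\prod_{i\in P}1\{W_i\in B^*\}/\mu(B^*)$ over all $h$-subsets $P$ of the indices. For independent uniform $h$-subsets $P,P'$, we have $\mathsf P(|P\cap P'|\ge k)\le(h^2/N)^k/k!$. So the second moment of the ratio is
$$\mathsf E\,\mu(B^*)^{-|P\cap P'|}\le\exp\Big\{\frac{h^2}{N\mu(B^*)}\Big\}\le\exp\Big\{\frac1{2\delta^d}\Big\}.$$
Thus any property that holds whp for $(\mathcal W,y)$ also holds whp for $(\mathcal W',y)$. Moreover, given $(\mathcal W',y)$, the new points form a uniform $h$-subset of the points in $B^*$.

*Step 3: on $\mathcal A$, the degrees in $B$ barely change.* For a configuration, let $D=\sum_i\big||G_i|-2K\big|$. On $\mathcal A$, $D(\mathcal W)\le N\sqrt{\epsilon_NK}+2K$. Inserting or deleting a point changes $D$ by $O(K)$. Hence on $\mathcal A$ all three configurations have $D\le\epsilon_N'Nh$, for a deterministic sequence $\epsilon_N'\to0$.

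Consider the event that $D\le\epsilon_N'Nh$ but the nodes in $B$ contribute more than $\sqrt{\epsilon_N'}\,hK$ to $D$. By (6), it has probability $o(1)$ for $\mathcal W$ and for $\mathcal W^\circ$. By Step 2, the same is true for $\mathcal W'$.

For an old node $i$, let $n_i^+\le h$ be its number of new neighbors and $n_i^-$ its number of lost edges. By Lemma 6(d), its degree changes by $n_i^+-n_i^-$. So on $\mathcal A$, outside an event of probability $o(1)$,
$$\sum_{i\in I}|n_i^+-n_i^-|=o(hK).\tag{9}$$

*Step 4: almost all lost edges lie in $B$.* For $(\mathcal W,y)$, the following hold whp.

1. The ball $B^*$ contains $(2\delta^d+o(1))K$ points, and the sum of $|\mathcal N_i\triangle\mathrm{NN}_i(2K)|$ over them is $o(K^2)$.
2. For each $W_i\in B^*$, at least $2K(1-3d\delta-o(1))$ members of $\mathrm{NN}_i(2K)$ lie in $B$.

The first statement follows from (6) and Theorem 3(b). For the second, (7) shows that $B^*$ and $B$ have radii $(\delta+o(1))\rho(y)$ and $(1+o(1))\rho(y)$. It also shows that fewer than $2K$ points lie within $(1-\delta/2)\rho(y)$ of $y$. Hence $\mathrm{NN}_i(2K)$ contains all other points within $(1-3\delta)\rho(y)$ of $y$.

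By Step 2, both statements hold whp for $\mathcal W'$, and the sum in the first statement, restricted to the new nodes, is $o_P(hK)$. Since $h=o(K)$, whp the new nodes meet at most $(2+o(1))hK$ edges, and
$$\sum_{i\in I}n_i^+\ge2hK(1-3d\delta-o(1)).$$
As $|G'|-|G^\circ|=hK$, we get $|\mathcal L|\le(1+o(1))hK$. Also $\sum_{i\in I}n_i^-\le|\mathcal L|+|\mathcal L_I|$. Together with (9), this gives
$$|\mathcal L_I|\ge(1-\eta)hK,\qquad|\mathcal L\setminus\mathcal L_I|\le\eta hK.\tag{10}$$

*Step 5: the contradiction.* By Theorem 3(a) and (6), the number of $(K-J)$-exceptional edges of $G^\circ(K-J)$ inside $I$ is $O_P(K\log K)=o_P(hK)$.

Let $e\in\mathcal L_I$ be neither such an edge nor an edge of $\mathcal E$. Then $\|e\|\le r_i(K-J)$ for some endpoint $i$. Since $e$ is lost, $r_i'(K)<\|e\|$, and so $i\in\Lambda$. On $\mathcal A'$, outside an event of probability $o(1)$, (9) and (10) therefore give
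$$(1-\eta-\theta-o(1))hK\le\sum_{i\in\Lambda\cap I}n_i^-\le h|\Lambda|+o(hK).$$
Lemma 10 now yields
$$(1-\eta-\theta-o(1))JK\le|\mathcal E\cap\mathcal L|\le|\mathcal E_I|+|\mathcal L\setminus\mathcal L_I|\le(\lambda'+\eta/\theta+o(1))JK.$$
This implies $4\theta=1-\lambda'\le3\theta+o(1)$, which is impossible for large $N$. Hence $\mathsf P(\mathcal A')\to0$, contradicting Step 1. ∎

### 4.5. Proof of Theorems 3(c) and 4(b)

In high dimension the following lemma replaces the cone bound.

**Lemma 11.** *Let $C$ be a node set. Suppose that each node $j$ has at least $3K$ other nodes of $C$ within distance $t_j$. Then each node $v$ has at most $3|C|+K$ neighbors $j$ in $G$ at distance greater than $t_j$.*

*Proof.* Call a component rich if it has at least $K$ nodes of $C$. Let $P$ be the set of nodes $j\notin C$ whose component in $F_K(t_j)$ is not rich. For such $j$, fewer than $K$ edges to $C$ of length at most $t_j$ lie outside $G$. So $j$ has at least $2K$ neighbors in $C$. Hence $2K|P|\le K(|P|+|C|)$, that is, $|P|\le|C|$.

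Now let $j\notin P\cup C$, and let $\{v,j\}\in T_k$ be longer than $t_j$. On arrival, this edge joins the component of $v$ to a rich component. For each $k$, at most one such edge finds the component of $v$ not yet rich. By Lemma 6(c), at most $|C|/K$ find it rich. Summing over $k$ and adding $|P\cup C|$ gives the bound. ∎

*A large deviation estimate.* We may take the mean to be zero and $\Sigma$ diagonal, with entries $\sigma_k$. Put
$$\tau^2=\operatorname{tr}\Sigma^2,\qquad s(x)=\frac{\operatorname{tr}\Sigma-|x|^2}{2\tau},\qquad g(x,y)=\frac{\langle x,y\rangle}\tau .$$
Then $|x-y|^2=2\operatorname{tr}\Sigma-2\tau\{s(x)+s(y)+g(x,y)\}$. The nearest neighbors of $y$ are thus the points $x$ with the largest values of $s(x)+g(x,y)$.

Let $\mathcal T=\{y:|y^T\Sigma y/\tau^2-1|\le\eta_N\}$. Bernstein's inequality gives $\mathsf P(W_1\notin\mathcal T)\le2\exp(-c\eta_N^2\tau^2/\|\Sigma\|^2)$. By D.2 we can choose $\eta_N\to0$ so that whp all observations lie in $\mathcal T$. For $y\in\mathcal T$ and $a,b=O(\sqrt{\log N})$,
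$$\begin{aligned}\log\mathsf Ee^{as(W_1)+bg(W_1,y)}&=\sum_k\Big\{\frac{a\sigma_k}{2\tau}-\frac12\log\Big(1+\frac{a\sigma_k}\tau\Big)+\frac{b^2\sigma_ky_k^2}{2\tau^2(1+a\sigma_k/\tau)}\Big\}\\&=(1+o(1))\Big(\frac{a^2}4+\frac{b^2}2\Big).\end{aligned}$$

The Gärtner–Ellis theorem turns a finite, differentiable limit of normalized log-moment generating functions into a large deviation principle, with its Legendre transform as the rate (Dembo and Zeitouni, 1998, Theorem 2.3.6). Thus, for $L\to\infty$ with $L\le\log N$, and each fixed closed convex set $U\subset\mathbb R^2$ with nonempty interior,
$$\mathsf P\Big(\frac{(s(W_1),g(W_1,y))}{\sqrt L}\in U\Big)=\exp\Big\{-L\min_{(a,b)\in U}\Big(a^2+\frac{b^2}2\Big)+o(L)\Big\}\tag{11}$$
uniformly in $y\in\mathcal T$. On the half-plane $a+b\ge t>0$, the minimum is $t^2/3$, attained only at $(t/3,2t/3)$. Write $s_j=s(W_j)/\sqrt L$ and $g_{ij}=g(W_i,W_j)/\sqrt L$.

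*Step 1: typical edges.* Take $L=\log(N/K)$. Call an ordered pair $(i,j)$ with $j\in\mathrm{NN}_i(K)$ regular if $s_j\in[0.5,0.6]$ and $g_{ij}\ge1$.

Fix a small $\eta>0$ and condition on $W_i\in\mathcal T$. By (11), whp at least $K$ nodes satisfy $s_j+g_{ij}\ge\sqrt3-\eta$. Since $0.5<1/\sqrt3<0.6$, the expected number of these with $s_j\notin[0.5,0.6]$ is $o(K)$. So all but $o_P(NK)$ of the $NK$ pairs are regular.

The set $C_0=\{j:s_j\ge0.5\}$ has size $o_P(N)$. If both $(i,j)$ and $(j,i)$ are regular, then $i\in C_0$, and there are at most $K|C_0|$ such pairs. Hence the $K$-NNG has $NK-o_P(NK)$ edges. It is contained in $G$, and $|G|\le NK$. This proves Theorem 3(c), with the set $C_0$.

By Hoeffding's inequality and a union bound, the graph $\{g_{ij}\ge1\}$ has maximum degree $o_P(N)$. It contains all but $o_P(NK)$ edges of $G$. Thus $V_G\le\sum_i|G_i|^2=o_P(KN^2)$.

By the Cauchy–Schwarz inequality, $\sum_{j\in C_0}|G_j|^2\ge(1-o_P(1))N^2K^2/|C_0|$. Therefore $V_G/(NK^2)\to\infty$ in probability. Since $\Delta\le N$, this proves $\Delta^2=o_P(V_G)$ when $K\ge\sqrt N$.

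For $K\le\sqrt N$, pass to a subsequence with $K=N^{1-t^2/3+o(1)}$, where $3/2\le t^2\le3$ and $t>0$. From now on $L=\log N$, and $\eta>0$ is small and fixed.

*Step 2: a lower bound on $V_G$.* Let $C_1=\{j:s_j\ge t/2\}$. By (11) and Chernoff bounds, whp $|C_1|=N^{1-t^2/4+o(1)}$, and every $j$ has $N^{1-(t/2+\eta)^2/2+o(1)}$ nodes $i$ with $g_{ij}\ge t/2+\eta$. The number of such pairs $(i,j)$ with $j\in C_1$ and both points in $\mathcal T$ is therefore $N^{w+o(1)}$, both whp and in expectation, where
$$w=2-t^2/4-(t/2+\eta)^2/2 .$$

For such a pair, $j\notin\mathrm{NN}_i(K)$ requires $K$ other nodes $l$ with $s_l+g_{il}\ge t+\eta$. Given $W_i$ and $W_j$, Markov's inequality bounds the probability of this by $N^{-2t\eta/3+o(1)}$. So whp almost all these pairs are edges of $G$. As $\eta$ is arbitrary, whp
$$\sum_{j\in C_1}|G_j|\ge N^{2-3t^2/8-o(1)},\qquad V_G\ge N^{3-t^2/2-o(1)}.\tag{12}$$
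The second bound follows from the first by the Cauchy–Schwarz inequality, since $4|G|^2/N\le N^{3-2t^2/3+o(1)}$ is negligible.

*Step 3: an upper bound on $\Delta$.* Let $C=\{j:s_j\ge t/3\}$. By (11), Chernoff bounds and a union bound, whp:

- $|C|=N^{1-t^2/9+o(1)}$ and $\max_vs_v\le1+\eta$;
- each $j$ has at least $3K$ other nodes $l\in C$ with $g_{jl}\ge2t/3-\eta$, because the conditional mean of this count exceeds $K$ by a power of $N$;
- each $v$ has at most $N^{1-(t-1-2\eta)^2/2+o(1)}$ nodes $j$ with $g_{vj}\ge t-1-2\eta$.

Let $t_j$ be the distance from $j$ to its $3K$th nearest node of $C\setminus\{j\}$. If $v$ is within $t_j$ of $j$, then $s_v+g_{vj}\ge t-\eta$, so $g_{vj}\ge t-1-2\eta$. Lemma 11 gives
$$\Delta\le N^{1-(t-1-2\eta)^2/2+o(1)}+N^{1-t^2/9+o(1)}.$$
For small $\eta$, both exponents are less than $3/2-t^2/4$. Indeed,
$$\Big(\frac32-\frac{t^2}4\Big)-\Big(1-\frac{(t-1)^2}2\Big)=\Big(1-\frac t2\Big)^2>0,\qquad\Big(\frac32-\frac{t^2}4\Big)-\Big(1-\frac{t^2}9\Big)=\frac12-\frac{5t^2}{36}>0.$$
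With (12), this proves $\Delta^2=o_P(V_G)$. ∎

**Remark 12.** Let $K\le\sqrt N$ and $M_3=\sum_i|G_i|^3$. By (12) and Hölder's inequality, whp $M_3\ge N^{4-5t^2/8-o(1)}$. This dominates $NK^3$, so $\sum_i\tilde d_i^{\,3}\asymp M_3$. The Cauchy–Schwarz inequality also gives $M_3\ge V_G^2/(2|G|)$. Multiplying the two lower bounds shows that whp
$$\sum_i\tilde d_i^{\,3}\Big/\big(V_G\sqrt{|G|}\big)\ge N^{t^2/48-o(1)}.$$

### 4.6. Proof of Theorem 5

Write $u_i=u_N(W_i)$ and $z_i=p+\varepsilon_Nu_i+\xi_i$. Given the points, the $\xi_i$ are independent and centered, and their variances tend to $pq$ uniformly. Formula (3) holds with $o_P(1)$ in place of $o(1)$, and
$$Q(z)=\varepsilon_N^2Q(u)+\varepsilon_Nu^T\tilde A\xi+Q(\xi).$$

By Lemma 7, $\sigma^2\sim NK$ and $\|\tilde A\|=O(K)$. The middle term has conditional variance $O(\varepsilon_N^2K^2N)=o(NK)$, because $\varepsilon_N^2K=O(\sqrt{K/N})$. By Theorem 4(a) and the last part of the proof of Proposition 8, conditionally on the points,
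$$\Big(\frac{Q(\xi)}{pq\,\sigma},\ \frac{\sum_i\tilde d_i\xi_i}{\sqrt{pqV_G}}\Big)\xrightarrow{\mathcal D}N(0,I_2).$$

Since $\sum_iu_i=O_P(\sqrt N)$, the definition of $\tilde A$ gives
$$Q(u)=\frac12\sum_iu_i\sum_{j\in\mathcal N_i}u_j+O_P(K\sqrt N).$$
By Theorem 3(b), replacing $\mathcal N_i$ by $\mathrm{NN}_i(2K)$ costs $o_P(NK)$. Replacing this set by the other nodes in $B_{2K}(W_i)$ costs $O_P(N\sqrt K)$. Given $W_i$, the resulting inner sum has mean $2K(1-1/N)\bar u_N(W_i)$ and variance at most $2K$. Hence
$$Q(u)=NK\Big\{\int u_N\bar u_N\,d\mu+o_P(1)\Big\},$$
which proves the statement for $Z_w$.

Finally, up to the factor $1+o_P(1)$ in (3), $Z_{\rm diff}$ is the second coordinate of the pair above plus a shift determined by the points. Noncentral $\chi^2_2$ tail probabilities increase with the noncentrality, and the bound for GET follows. ∎

## References

Athreya, S., Bhattacharya, B. B., Dahiya, Y., Das, K., Ghoshal, S., Maniyar, S. and Roy, E. S. (2026). Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215.

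Bhattacharya, B. B. (2020). Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. *Ann. Statist.* **48**.

Chen, H., Chen, X. and Su, Y. (2018). A weighted edge-count two-sample test for multivariate and object data. *J. Amer. Statist. Assoc.* **113**.

Chen, H. and Friedman, J. H. (2017). A new graph-based two-sample test for multivariate and object data. *J. Amer. Statist. Assoc.* **112**.

Chu, L. and Chen, H. (2019). Asymptotic distribution-free change-point detection for multivariate and non-Euclidean data. *Ann. Statist.* **47**.

Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

Friedman, J. H. and Rafsky, L. C. (1979). Multivariate generalizations of the Wald–Wolfowitz and Smirnov two-sample tests. *Ann. Statist.* **7**.

Hayes, T. P. (2006). A simple condition implying rapid mixing of single-site dynamics on spin systems. *Proc. 47th IEEE FOCS*.

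Henze, N. and Penrose, M. D. (1999). On the multivariate runs test. *Ann. Statist.* **27**.

Janson, S. and Sorkin, G. B. (2022). Successive minimum spanning trees. *Random Structures Algorithms* **61**. arXiv:1906.01533.

Kanekar, R. R. (2025). Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719.

Liu, M. and Chen, H. (2026). Graph-based change-point detection for partially observed high-dimensional data. arXiv:2609.06550.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* **171**.

Radovanović, M., Nanopoulos, A. and Ivanović, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. *J. Mach. Learn. Res.* **11**.

Stone, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5**.

Zhu, Y. and Chen, H. (2024). Limiting distributions of graph-based test statistics on sparse and dense graphs. *Bernoulli* **30**. arXiv:2108.07446.
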